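\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\BQ}{\operatorname{BQ}}
\newcommand{\VB}{\mathit{VB}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}

\newenvironment{proof}{\par\noindent{\bf Proof.}}{$\qed$\par\bigskip}
\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}

\begin{document}

\title{Set-theoretic solutions of the Yang--Baxter equation\\ classify virtual knots and virtual braids}
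\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Every oriented virtual link $L$ defines a set-theoretic solution $\BQ(L)$ of the Yang--Baxter equation, its fundamental biquandle. It is shown that $\BQ(L)$ determines a non-split virtual link, and in particular a virtual knot, up to the operation that reflects a diagram in a line and reverses its orientation. For split links the only further ambiguity is that this operation can be applied to the split parts separately. It also is shown that every non-trivial virtual braid on $n$ strands acts non-trivially on $X^n$ for some finite biquandle $X$. Hence the virtual braid groups are residually finite, and their actions defined by free biquandles are faithful. This answers two questions of Fenn, Kauffman and Manturov. The proofs use the bijective $1$-cocycle of an exactly factorized group to pass from a solution to its derived solution.
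\end{abstract}

\section{Introduction}

A set-theoretic solution of the Yang--Baxter equation, or briefly a solution, is a set $X$ with a map $r\colon X^2\to X^2$ such that
$$r_1r_2r_1=r_2r_1r_2$$
on $X^3$, where $r_1=r\times\id$ and $r_2=\id\times r$. Put $r(x,y)=(\sigma_x(y),\gamma_y(x))$. One speaks of a left non-degenerate solution if all $\sigma_x$ are bijective, and of a \emph{birack} if $r$, all $\sigma_x$ and all $\gamma_y$ are bijective. A \emph{biquandle} is a birack for which there is a permutation $\theta$ of $X$ with $r(x,\theta(x))=(x,\theta(x))$, for all $x\in X$. Quandles are the biquandles in which every $\sigma_x$ is the identity.

These axioms express the Reidemeister moves. Joyce \cite{J} and Matveev \cite{M} proved that the fundamental quandle determines a classical knot up to its reversed mirror image, and Fenn and Rourke \cite{FR} proved this for non-split links. For the virtual knots of Kauffman \cite{K} the quandle is much weaker: the Kishino knot is non-trivial but has the quandle of the unknot. Fenn, Jordan-Santana and Kauffman \cite{FJK} introduced the finer fundamental biquandle $\BQ(L)$ of a virtual link $L$. In their list of unsolved problems, Fenn, Kauffman and Manturov \cite{FKM} (see also \cite{FIKM}) ask whether $\BQ(L)$ classifies virtual links up to mirror images. They also ask whether some birack gives a faithful action of the virtual braid group $\VB_n$.

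Several partial results are known. Hrencecin and Kauffman \cite{HK} observed that $\BQ(L)\cong\BQ(L^\dagger)$, where $L^\dagger$ is obtained by reflecting a diagram of $L$ in a line of its plane and reversing all orientations. Particular biquandles detect particular knots, such as the Kishino knot \cite{BF}. For classical links, Ishikawa and Tanaka \cite{IT} reduced biquandle colourings to quandle colourings. For braids, Chterental \cite{C} showed that the representation of Bardakov and Manturov by automorphisms of a free group is not faithful on $\VB_4$. He also constructed a faithful action of $\VB_n$ on an infinite set of curve diagrams, which Bar-Natan, Dancso and van der Veen \cite{BDV} recast as a normal form. To our knowledge both questions have remained open, as has the residual finiteness of $\VB_n$.

Our starting point is the passage from a left non-degenerate solution to its derived solution
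$$r'(x,y)=(y,\sigma_y\gamma_{\sigma_x^{-1}(y)}(x)).$$
Ced\'o, Jespers and Verwimp \cite{CJV} base their study of structure monoids on the bijective $1$-cocycle that links $r$ with $r'$. They also use it in the opposite direction, to build $r$ from $r'$ and an action. For groups this cocycle goes back to \cite{ESS,LYZ,S}. We use it when $r'$ is given by conjugation in a group $G$ with an exact factorization $G=G_+G_-$, so that $r$ is of the type found by Weinstein and Xu \cite{WX}. For classical diagrams, colourings of this kind are known to describe representations of the link group \cite{KR,BGPR}. We show that for a link in a thickened surface they describe the representations that map the upper surface into $G_+$ and the lower surface into $G_-$. Thus $r$ remembers the two surfaces, which $r'$ forgets.

In Section~\ref{sec:solution} we recall the solutions associated with exact factorizations. In Section~\ref{sec:completion} we prove that a group with two subgroups whose conjugates intersect trivially is a free factor of a universal exactly factorized group. In Section~\ref{sec:exterior} we identify the colourings of a virtual link, and we show that its exterior in a thickened surface of least genus satisfies this intersection condition. In Section~\ref{sec:classification} we deduce that $\BQ(L)\cong\BQ(L')$ if and only if $L'$ arises from $L$ by applying $\dagger$ to a split part. For a non-split link this means that $L'=L$ or $L'=L^\dagger$. In Section~\ref{sec:braids} we prove that finite biquandles separate virtual braids, so that $\VB_n$ is residually finite.

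\section{Solution associated with an exact factorization}\label{sec:solution}

The construction in this section is essentially that of \cite{WX,LYZ}; see \cite{SV} for its formulation with skew braces. We include a proof in the form that we need.

Let $G$ be a group. By a \emph{crossed $G$-set} (an augmented quandle in \cite{J}) we mean a left $G$-set $X$ with a map $\partial\colon X\to G$ such that
$$\partial(g\cdot x)=g\partial(x)g^{-1}\quad\text{and}\quad\partial(x)\cdot x=x,$$
for all $g\in G$ and $x\in X$.

\begin{definition}
A \emph{system} $\bG=(G,G_+,G_-,X)$ consists of a group $G$, two subgroups $G_\pm$ and a crossed $G$-set $X$. A morphism $\bG\to\bG'$ consists of a homomorphism $\varphi\colon G\to G'$ with $\varphi(G_\pm)\subseteq G'_\pm$ and a map $f\colon X\to X'$ with $f(g\cdot x)=\varphi(g)\cdot f(x)$ and $\partial f=\varphi\partial$. The system is \emph{exact} if $G=G_+G_-$ and $G_+\cap G_-=1$.
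\end{definition}

In an exact system every $g\in G$ has a unique expression $g=g_+g_-^{-1}$ with $g_\pm\in G_\pm$. In other words,
$$\pi\colon G_+\times G_-\to G,\qquad \pi(a,b)=ab^{-1},$$
is a bijective $1$-cocycle, where $(a,b)$ acts on $G$ as conjugation by $b$. For $x\in X$ we abbreviate $\partial(x)_\pm$ to $x_\pm$.

\begin{proposition}\label{solution}
Let $\bG$ be an exact system. For $x,y\in X$ put
\begin{equation}\label{r}
r(x,y)=(u,v),\qquad u=x_-\cdot y,\qquad v=u_+^{-1}\cdot x.
\end{equation}
Then $(X,r)$ is a biquandle, with derived solution $r'(x,y)=(y,\partial(y)^{-1}\cdot x)$. Furthermore,
\begin{equation}\label{three}
x_+y_+=u_+v_+,\qquad x_-y_-=u_-v_-,\qquad x_-y_+=u_+v_-.
\end{equation}
A morphism of exact systems induces a homomorphism of biquandles.
\end{proposition}

\begin{proof}
From $\partial(u)=x_-\partial(y)x_-^{-1}$ we get
\begin{equation}\label{aux}
x_-^{-1}u_+=y_+y_-^{-1}x_-^{-1}u_-.
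\end{equation}
Hence
$$\partial(v)=u_+^{-1}x_+x_-^{-1}u_+=(u_+^{-1}x_+y_+)(u_-^{-1}x_-y_-)^{-1}.$$
As $\pi$ is injective, the first two equalities in (\ref{three}) follow. The third then is a restatement of (\ref{aux}).

The map $r'$ is bijective and commutes with the diagonal action of $G$. It is a solution, because both $r'_1r'_2r'_1$ and $r'_2r'_1r'_2$ send $(x,y,z)$ to
$$(z,\ \partial(z)^{-1}\cdot y,\ \partial(z)^{-1}\partial(y)^{-1}\cdot x).$$
As in \cite[Section~5]{CJV}, consider the bijections
$$J_2(x,y)=(x,x_-\cdot y),\qquad J_3(x,y,z)=(x,x_-\cdot y,x_-y_-\cdot z).$$
We have $J_2r(x,y)=(u,u_-u_+^{-1}\cdot x)=r'J_2(x,y)$. Since $x_-y_-=u_-v_-$, this gives $J_3r_1=r'_1J_3$. Since $r'$ commutes with the action of $x_-$, it also gives $J_3r_2=r'_2J_3$. So $r$ is a bijective solution. Clearly it is left non-degenerate, and its derived solution is $r'$.

Put $\theta(x)=x_-^{-1}\cdot x$. Then $\partial\theta(x)=x_-^{-1}x_+$. For $w\in X$ there are unique $a\in G_+$ and $b\in G_-$ with $\partial(w)=b^{-1}a$, and $b\cdot w$ is the only preimage of $w$ under $\theta$. Thus $\theta$ is bijective. By (\ref{three}),
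$$\theta(v)=(u_+v_-)^{-1}\cdot x=(x_-y_+)^{-1}\cdot x=y_+^{-1}\cdot\theta(x),$$
and therefore $\gamma_y$ is bijective. From $\partial(x)\cdot x=x$ we get $\theta(x)=x_+^{-1}\cdot x$, so $r(x,\theta(x))=(x,\theta(x))$. Finally, a morphism $(\varphi,f)$ satisfies $f(x)_\pm=\varphi(x_\pm)$, which proves the last claim.
\end{proof}

\begin{remark}\label{converse}{\rm
The computation can be reversed. Suppose that elements $a_\pm,b_\pm,c_\pm,d_\pm$ of a group or a groupoid satisfy
\begin{equation}\label{crossing}
a_+b_+=c_+d_+,\qquad a_-b_-=c_-d_-,\qquad a_-b_+=c_+d_-,
\end{equation}
and write $\mu(e)=e_+e_-^{-1}$. Substituting $c_\pm=a_-b_\pm d_-^{-1}$, respectively $a_\pm=c_+d_\pm b_+^{-1}$, one obtains
\begin{equation}\label{meridians}
\mu(c)=a_-\mu(b)a_-^{-1},\qquad \mu(a)=c_+\mu(d)c_+^{-1}.
\end{equation}}
\end{remark}

\begin{example}\label{sym}{\rm
Let $R$ be a finite group and $G=\Sym(R)$. Let $G_+=R$ be the group of left translations and let $G_-$ be the stabilizer of $1\in R$. Take $X=G$, with the conjugation action and $\partial=\id$. This system is exact, with $g_+=g(1)$. We denote the resulting finite biquandle by $X_R$.}
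\end{example}

\section{Exact completions}\label{sec:completion}

We call a system \emph{separated} if $G_+\cap gG_-g^{-1}=1$ for all $g\in G$. In this section we embed separated systems in exact ones. We use the standard facts on normal forms and conjugacy in free products \cite[Chapter~IV]{LS}. In particular, if $G_i$ and $G_j$ are factors of a free product and $G_i\cap gG_jg^{-1}\neq1$, then $i=j$ and $g\in G_i$.

If $H$ is a subgroup of $G$ and $Q$ is a crossed $H$-set, then the induced $G$-set $G\times_HQ$ is a crossed $G$-set, with $\partial[g,q]=g\partial(q)g^{-1}$. The \emph{free product} of systems $\bH_i=(H_i,H_{i,+},H_{i,-},Q_i)$, $1\le i\le k$, is given by
$$H=H_1*\dots*H_k,\qquad H_\pm=H_{1,\pm}*\dots*H_{k,\pm},\qquad Q=\bigsqcup_iH\times_{H_i}Q_i.$$
A morphism defined on it is the same as a family of morphisms defined on the $\bH_i$.

\begin{lemma}\label{freeproduct}
Let $H=H_1*\dots*H_k$.
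\begin{itemize}
\item[(i)] If $K=K_1*\dots*K_k$ with $K_i\le H_i$, then $H_i\cap K=K_i$. For every $g\in H$, the group $H_i\cap gKg^{-1}$ is trivial or is conjugate to $K_i$ in $H_i$.
\item[(ii)] A free product of separated systems is separated.
\end{itemize}
\end{lemma}

\begin{proof}
A reduced, or cyclically reduced, word in the $K_i$ is also such a word in the $H_i$. Hence $H_i\cap K=K_i$. Suppose that $1\neq u\in K$ and $gug^{-1}\in H_i$. Then $u=waw^{-1}$ with $w\in K$ and $1\neq a\in K_i$. Thus $h=gw\in H_i$ and $H_i\cap gKg^{-1}=hK_ih^{-1}$. This proves (i).

For (ii), suppose that non-trivial cyclically reduced words in the $H_{i,+}$ and in the $H_{i,-}$ are conjugate in $H$. They have the same length. If this is $1$, then they are conjugate in some $H_i$. Otherwise they differ by a cyclic permutation, and so a letter lies in some $H_{i,+}\cap H_{i,-}$. Both cases are excluded.
\end{proof}

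\begin{lemma}\label{step}
Let $G_\pm$ be subgroups of a group $G$ such that no non-trivial element of $G_+$ is conjugate to an element of $G_-$. Let $h\in G\setminus G_+G_-$. In $G*\langle t\rangle$, with $t$ of infinite order, put $s=t^{-1}h$. Then $G*\langle t\rangle=G*\langle s\rangle$, and no non-trivial element of $G_+*\langle t\rangle$ is conjugate to an element of $G_-*\langle s\rangle$.
\end{lemma}

\begin{proof}
The first claim is clear. Call a word $t^{\varepsilon_1}g_1\cdots t^{\varepsilon_l}g_l$, with $l\ge1$, $\varepsilon_i=\pm1$ and $g_i\in G$, cyclically reduced if $g_i\neq1$ whenever $\varepsilon_{i+1}=-\varepsilon_i$, where the indices are taken modulo $l$. Every element of $G*\langle t\rangle$ is conjugate either to an element of $G$ or to such a word, and not to both. Two such words are conjugate only if their sequences $(\varepsilon_i,g_i)$ differ by a cyclic permutation.

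Suppose that $1\neq u\in G_+*\langle t\rangle$ is conjugate to $v\in G_-*\langle s\rangle$. Conjugating within these subgroups, we may assume that $u$ lies in $G_+$ or is a cyclically reduced word with all $g_i\in G_+$. Likewise, $v$ lies in $G_-$ or $v=s^{-\delta_1}b_1\cdots s^{-\delta_l}b_l$ is cyclically reduced with respect to $s$, with all $b_i\in G_-$.

If $v\in G_-$, then $u\in G_+$ and the two elements are conjugate in $G$, a contradiction. In the other case $v$ is conjugate to $t^{\delta_1}c_1\cdots t^{\delta_l}c_l$, where
$$c_i=\begin{cases}
b_i&\text{if }(\delta_i,\delta_{i+1})=(1,-1),\\
hb_ih^{-1}&\text{if }(\delta_i,\delta_{i+1})=(-1,1),\\
b_ih^{-1}&\text{if }(\delta_i,\delta_{i+1})=(1,1),\\
hb_i&\text{if }(\delta_i,\delta_{i+1})=(-1,-1).
\end{cases}$$
In the first two cases $b_i\neq1$, and thus $c_i\notin G_+$. In the last two cases $c_i\notin G_+$ because $h\notin G_+G_-$. Hence this word is cyclically reduced and is not conjugate to $u$, again a contradiction.
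\end{proof}

\begin{proposition}\label{completion}
Let $\bH=(H,H_+,H_-,Q)$ be a separated system with $H$ countable. Then $\bH$ is contained in an exact system $\widehat\bH=(\widehat H,\widehat H_+,\widehat H_-,\widehat Q)$ with the following properties.
\begin{itemize}
\item[(i)] Every morphism from $\bH$ to an exact system extends uniquely to $\widehat\bH$.
\item[(ii)] $\widehat Q=\widehat H\times_HQ$, and there are free subgroups $F_\pm$ of $\widehat H$ such that
$$\widehat H=H*F_+=H*F_-,\qquad \widehat H_\pm=H_\pm*F_\pm.$$
\end{itemize}
\end{proposition}

\begin{proof}
Put $G^0=H$ and $G^0_\pm=H_\pm$. Given $G^n$ and $G^n_\pm$, choose $h_n\in G^n$. If $h_n\in G^n_+G^n_-$, leave the three groups unchanged. Otherwise put
$$G^{n+1}=G^n*\langle t_n\rangle,\quad s_n=t_n^{-1}h_n,\quad G^{n+1}_+=G^n_+*\langle t_n\rangle,\quad G^{n+1}_-=G^n_-*\langle s_n\rangle.$$
All these groups are countable. So, by a diagonal enumeration, we can arrange that every element of every $G^m$ occurs as some $h_n$. Let $\widehat H$ and $\widehat H_\pm$ be the unions of the chains, and put $\widehat Q=\widehat H\times_HQ$. Then $\widehat H=\widehat H_+\widehat H_-$ by construction, and $\widehat H_+\cap\widehat H_-=1$ by Lemma~\ref{step}. Statement (ii) holds with $F_+$ generated by the $t_n$ and $F_-$ generated by the $s_n$.

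Let $\bG$ be exact and let $\varphi\colon G^n\to G$ be a homomorphism with $\varphi(G^n_\pm)\subseteq G_\pm$. An extension to $G^n*\langle t_n\rangle$ sends $t_n$ into $G_+$ and $s_n$ into $G_-$ if and only if it sends $t_n$ to $\varphi(h_n)_+$. Hence the group part $\varphi$ of a morphism $(\varphi,f)\colon\bH\to\bG$ has exactly one admissible extension to $\widehat H$. The only equivariant extension of $f$ is $[g,q]\mapsto\varphi(g)\cdot f(q)$, and it is compatible with $\partial$. This proves (i).
\end{proof}

\section{The exterior of a virtual link}\label{sec:exterior}

We first fix the terminology; see \cite{K,GPV}. A \emph{diagram} consists of finitely many oriented circles and finitely many signed crossings. A crossing is a pair of points on the circles, its over point and its under point, and all these points are distinct. They divide the circles into \emph{semi-arcs}. A \emph{virtual link} is a class of diagrams modulo the Reidemeister moves. The disjoint union of diagrams defines the split union $L_1\sqcup L_2$. A link is \emph{non-split} if it is not a split union of two non-empty links.

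Draw a crossing with both strands pointing upwards, and read the incoming pair and the outgoing pair of semi-arcs from left to right. At a positive crossing, let $(a,b)$ be the incoming pair and $(c,d)$ the outgoing pair. At a negative crossing, let $(a,b)$ be the outgoing pair and $(c,d)$ the incoming pair. In both cases $a,d$ form the over-strand and $b,c$ form the under-strand. A \emph{colouring} of a diagram $D$ by a biquandle $X$ is a map $\chi$ from the semi-arcs to $X$ such that
\begin{equation}\label{colouring}
r(\chi(a),\chi(b))=(\chi(c),\chi(d))
\end{equation}
at every crossing. The \emph{fundamental biquandle} $\BQ(L)$ is generated by the semi-arcs of a diagram $D$ of $L$, subject to these relations. It is an invariant of $L$ \cite{FJK}, and it is characterized by a bijection
$$\Hom(\BQ(L),X)\cong\Col(D,X)$$
with the set of colourings, natural in $X$. A diagram of $L^\dagger$ is obtained by reversing all circles and changing all signs. This preserves each quadruple $(a,b,c,d)$, which explains the isomorphism $\BQ(L)\cong\BQ(L^\dagger)$ of \cite{HK}.

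Every diagram can be drawn on a closed oriented surface $\Sigma$, possibly disconnected, each component of which meets the diagram. It then defines a link in $\Sigma\times I$, where $I=[0,1]$, and isotopic links in $\Sigma\times I$ define the same virtual link \cite{CKS}. Following Kuperberg \cite{Ku}, we choose a representative of $L$ for which the total genus of $\Sigma$ is least and, subject to this, the number of components of $\Sigma$ is greatest. Its components $(\Sigma_i,L_i)$ will be called \emph{pieces}. Thus $L=L_1\sqcup\dots\sqcup L_k$. The \emph{exterior} of a piece is the complement in $\Sigma_i\times I$ of an open tubular neighbourhood of $L_i$.

We will make use of the following classical results. Here $M$ and $M'$ are compact, connected, orientable $3$-manifolds whose boundary is non-empty and contains no sphere.
\begin{itemize}
\item[(T1)] Let $S_0,S_1$ be distinct incompressible components of $\partial M$. If a non-contractible loop in $S_1$ is freely homotopic in $M$ to a loop in $S_0$, then there is a properly embedded annulus in $M$ with one non-contractible boundary curve in each $S_i$ (the generalized loop theorem \cite{W1}; see also \cite{CF}).
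\item[(T2)] Let $\Sigma$ be closed, connected, orientable and of positive genus. Then $\Sigma\times I$ is irreducible, and an annulus in it as in (T1) is ambient isotopic to an annulus $C\times I$. A homeomorphism $\Sigma\times I\to\Sigma'\times I$ that maps $\Sigma\times\{1\}$ to $\Sigma'\times\{1\}$ is isotopic to one of the form $\phi\times\id$ \cite[Section~3]{W2}.
\item[(T3)] Let $M$ be irreducible. If a torus in $\partial M$ is compressible, then $M$ is a solid torus. If $\partial M$ is incompressible, then $M$ is aspherical and $\pi_1(M)$ is freely indecomposable \cite{He}.
\item[(T4)] Let $M,M'$ be irreducible with incompressible boundary. An isomorphism $\pi_1(M)\to\pi_1(M')$ that maps the group of each boundary component into a conjugate of the group of a boundary component is induced by a homeomorphism \cite[Corollary~6.5]{W2}.
\end{itemize}

\begin{lemma}\label{minimal}
Let $(\Sigma,L)$ be a piece, with exterior $E$.
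\begin{itemize}
\item[(i)] For every diagram of $L$ on $\Sigma$, all complementary regions are discs.
\item[(ii)] If $\Sigma$ is a sphere, then $L$ is a non-split link in $S^3$.
\item[(iii)] If $\Sigma$ has positive genus, then $E$ is irreducible and $\partial E$ is incompressible. Furthermore, no non-contractible loop in $\Sigma\times\{1\}$ is freely homotopic in $E$ to a loop in $\Sigma\times\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
A region that is not a disc contains a simple closed curve that is non-separating in $\Sigma$, or that separates two non-empty parts of the diagram. Cut along this curve and cap off with two discs. The diagram is unchanged, and either the genus drops, or the genus stays the same and the number of components grows. This contradicts the choice of the representative and proves (i). A split link in $S^3$ has a disconnected diagram, so (ii) follows.

Assume that the genus is positive. By (T2), a sphere in $E$ bounds a ball in $\Sigma\times I$. Suppose that this ball contains components of $L$. Shrink them, inside the ball, towards a point whose vertical segment misses the other components. We get a diagram that lies in a disc or is disconnected, against (i). So $E$ is irreducible. The surfaces $\Sigma\times\{0\}$ and $\Sigma\times\{1\}$ are incompressible already in $\Sigma\times I$. The remaining boundary tori are incompressible by (T3), as $E$ has at least three boundary components.

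If the last claim fails, then by (T1) and (T2) we can isotope $L$ off an annulus $C\times I$ with $C$ non-contractible. The region containing $C$ is not a disc, against (i).
\end{proof}

We now attach a system to a piece $(\Sigma,L)$. Fix a diagram $D$ of $L$ on $\Sigma$ with at least one crossing. By Lemma~\ref{minimal}(i), there is a dual cell decomposition of $\Sigma$, with one vertex in each region, one edge across each semi-arc and one square around each crossing. Contract the vertical segment over each vertex to a point, which does not change the homotopy type of $E$. Let $\Pi$ be the fundamental groupoid on these points. Its objects are the regions, and we compose paths from left to right. A semi-arc $e$ gives two paths from the region on its left to the region on its right: the dual edge $e_+$ in $\Sigma\times\{1\}$ and the dual edge $e_-$ in $\Sigma\times\{0\}$.

\begin{lemma}\label{presentation}
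The groupoid $\Pi$ is presented by the generators $e_\pm$ and the relations (\ref{crossing}), taken at all crossings.
\end{lemma}

\begin{proof}
Over each square lies a cube whose four walls are pierced by $a,b,c,d$. The horizontal edges $a_-,b_+,d_-,c_+$ and the four vertical edges bound a saddle-shaped disc that passes between the two strands. It divides the cube into two balls. One of them contains the over-strand as an unknotted arc joining the walls of $a$ and $d$. The other contains the under-strand as an unknotted arc joining the walls of $b$ and $c$.

Let $Y$ be the $2$-complex formed by $\Sigma\times\{0,1\}$, the vertical segments and the saddles. The balls fit together along the walls, so the complement of $Y$ consists of open solid tori whose cores are the components of $L$. Hence $Y$ is a deformation retract of $E$. At each crossing $Y$ has three $2$-cells: the upper square, the lower square and the saddle. These give the three relations.
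\end{proof}

The loop $\mu(e)=e_+e_-^{-1}$ is a meridian of $e$. At a crossing, the path $c_+$ runs alongside the over-strand, from the left region of $a$ to that of $d$. The path $a_-$ runs alongside the under-strand, from the left region of $c$ to that of $b$. We call these paths and their inverses \emph{parallel paths}. By (\ref{meridians}), a parallel path $\tau$ from $e$ to $e'$ satisfies
\begin{equation}\label{parallel}
\mu(e)=\tau\mu(e')\tau^{-1}.
\end{equation}

Fix a region $R_0$ and let $H\cong\pi_1(E)$ be the vertex group of $\Pi$ at $R_0$. Let $H_+$ and $H_-$ be the subgroups of loops in the letters $e_+$ and $e_-$ respectively. They are the fundamental groups of $\Sigma\times\{1\}$ and $\Sigma\times\{0\}$. On the $j$-th component of $L$ choose a semi-arc $e_j$, and choose a path $q_j$ from $R_0$ to its left region. The product $\lambda_j$ of the parallel paths once around this component, starting at $e_j$, is a longitude. Put
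$$m_j=q_j\mu(e_j)q_j^{-1},\qquad P_j=\langle m_j,\ q_j\lambda_jq_j^{-1}\rangle,\qquad Q=\bigsqcup_jH/P_j,\qquad\partial(hP_j)=hm_jh^{-1}.$$
The group $P_j$ is the image of the fundamental group of the $j$-th boundary torus. In particular it is abelian, and so $(H,H_+,H_-,Q)$ is a system. It is separated. Indeed, $H_\pm=1$ if $\Sigma$ is a sphere, and otherwise Lemma~\ref{minimal}(iii) applies.

For an arbitrary virtual link $L$, let $\bH(L)$ be the free product of the systems of its pieces, with all the above choices fixed. It is separated by Lemma~\ref{freeproduct}(ii).

\begin{proposition}\label{colourings}
For every exact system $\bG=(G,G_+,G_-,X)$ there is a bijection
$$\Hom(\BQ(L),X)\cong\Hom(\bH(L),\bG),$$
and it is natural in $\bG$.
\end{proposition}

\begin{proof}
Both sides are products over the pieces, so we may assume that there is only one piece. Call a functor $\rho\colon\Pi\to G$ admissible if $\rho(e_\pm)\in G_\pm$ for every semi-arc $e$.

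First we claim that the colourings of $D$ correspond to the pairs $(\rho,\chi)$, where $\rho$ is admissible and $\chi$ maps the semi-arcs to $X$, such that
\begin{equation}\label{flat}
\partial\chi(e)=\rho(\mu(e)),\qquad\chi(e)=\rho(\tau)\cdot\chi(e'),
\end{equation}
for every semi-arc $e$ and every parallel path $\tau$ from $e$ to $e'$. Indeed, the first condition says that $\rho(e_\pm)=\chi(e)_\pm$. Given this, the second condition at a crossing reads $\chi(c)=\chi(a)_-\cdot\chi(b)$ and $\chi(a)=\chi(c)_+\cdot\chi(d)$, which is (\ref{colouring}). Conversely, for a colouring $\chi$ the rule $\rho(e_\pm)=\chi(e)_\pm$ defines a functor, by (\ref{three}) and Lemma~\ref{presentation}.

Next we claim that restriction to $H$ is a bijection from the admissible functors to the homomorphisms $\varphi\colon H\to G$ with $\varphi(H_\pm)\subseteq G_\pm$. For each region $R$ choose an edge path from $R_0$ to $R$ in the dual graph, the trivial path if $R=R_0$. Let $p^R_+$ and $p^R_-$ be its upper and lower copy. The functors $\rho$ extending $\varphi$ correspond to arbitrary choices of the elements $\rho(p^R_+)$, for $R\neq R_0$. If $\rho$ is admissible, then necessarily
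$$(\rho(p^R_+),\rho(p^R_-))=\pi^{-1}\bigl(\varphi(p^R_+(p^R_-)^{-1})\bigr).$$
As the cocycle $\pi$ is bijective, exactly one extension satisfies these equalities. This extension is admissible, because $p^R_\pm e_\pm(p^{R'}_\pm)^{-1}\in H_\pm$ whenever $e_\pm$ leads from $R$ to $R'$.

Finally, fix an admissible $\rho$, with restriction $\varphi$. By (\ref{parallel}), a map $\chi$ satisfying (\ref{flat}) amounts to a choice, for every $j$, of an element $\chi(e_j)$ that is fixed by $\rho(\lambda_j)$ and has $\partial\chi(e_j)=\rho(\mu(e_j))$. Put $x_j=\rho(q_j)\cdot\chi(e_j)$. Since $\partial(x_j)$ always fixes $x_j$, these conditions say that $\partial(x_j)=\varphi(m_j)$ and that $\varphi(P_j)$ fixes $x_j$. Equivalently, $f(hP_j)=\varphi(h)\cdot x_j$ defines a morphism $(\varphi,f)$. The map $\chi\mapsto(\varphi,f)$ commutes with morphisms of exact systems, and the result follows.
\end{proof}

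\section{Links with isomorphic fundamental biquandles}\label{sec:classification}

We come to the first question of \cite{FKM}.

\begin{question}\label{q1}
Is a virtual link determined, up to mirror images, by its fundamental biquandle?
\end{question}

We first show that a piece can be recovered from its system.

\begin{lemma}\label{planes}
Let $E$ be the exterior of a piece of positive genus and let $\widetilde E$ be its universal cover. Then distinct components of $\partial\widetilde E$ have distinct stabilizers in $\pi_1(E)$.
\end{lemma}

\begin{proof}
Suppose that two components have the same stabilizer $P$. They project to distinct closed surfaces $S_1,S_2$ in the boundary of $N=\widetilde E/P$. By Lemma~\ref{minimal}(iii) and (T3), both inclusions $S_i\to N$ are homotopy equivalences. Hence $S_1+S_2$ bounds a finite simplicial $3$-chain with coefficients in $\mathbb Z/2$. This chain is non-zero and has no boundary in the interior of the connected manifold $N$, so it contains every $3$-simplex. Thus $\partial N=S_1\cup S_2$. This is impossible, because $N$ covers $E$, which has at least three boundary components.
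\end{proof}

\begin{proposition}\label{piece}
Let $(H,H_+,H_-,Q)$ and $(H',H'_+,H'_-,Q')$ be the systems of pieces $(\Sigma,L)$ and $(\Sigma',L')$. Let $\psi\colon H\to H'$ be an isomorphism such that $\psi(H_+)$ is conjugate to $H'_+$ and $\psi(H_-)$ is conjugate to $H'_-$. Suppose that there is a $\psi$-equivariant bijection $f\colon Q\to Q'$ with $\partial f=\psi\partial$. Then $L'=L$ or $L'=L^\dagger$ as virtual links.
\end{proposition}

\begin{proof}
Since $H_+\cong\pi_1(\Sigma)$, the two surfaces have the same genus. Suppose that it is zero. Then $L$ and $L'$ are non-split links in $S^3$, and $f$ is an isomorphism of their fundamental quandles in the coset description of \cite{J}. The fundamental quandle determines a non-split link in $S^3$ up to its reversed mirror image \cite{J,M,FR}, and the claim follows.

Suppose that the genus is positive. After renumbering the components, we can write $f(P_j)=g_jP'_j$ with $g_j\in H'$. Comparing stabilizers and values of $\partial$, we get
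$$\psi(P_j)=g_jP'_jg_j^{-1},\qquad\psi(m_j)=g_jm'_jg_j^{-1}.$$
By Lemma~\ref{minimal}(iii) and (T4), there is a homeomorphism $\Psi\colon E\to E'$ with a $\psi$-equivariant lift to the universal covers. This lift maps a boundary component with stabilizer $P$ to one with stabilizer $\psi(P)$, and the latter is unique by Lemma~\ref{planes}. Hence $\Psi$ maps $\Sigma\times\{i\}$ to $\Sigma'\times\{i\}$, for $i=0,1$. It also maps the $j$-th boundary torus to the $j$-th boundary torus, and there it induces the isomorphism
$$P_j\to P'_j,\qquad p\mapsto g_j^{-1}\psi(p)g_j.$$
So $\Psi$ maps oriented meridians to oriented meridians. Therefore it extends to a homeomorphism of pairs $(\Sigma\times I,L)\to(\Sigma'\times I,L')$.

By (T2), after an isotopy of $L'$ we may assume that this homeomorphism is $\phi\times\id$. It then identifies diagrams of $L$ and $L'$, respecting over and under points. If $\phi$ preserves the orientation, then the orientations of the components and the signs are preserved, and $L'=L$. If $\phi$ reverses the orientation, then, as oriented meridians are preserved, all components are reversed. All signs change as well, and $L'=L^\dagger$.
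\end{proof}

\begin{theorem}\label{main}
Let $L$ and $L'$ be oriented virtual links. Then $\BQ(L)\cong\BQ(L')$ if and only if there exist virtual links $A$ and $B$, possibly empty, such that
$$L=A\sqcup B\quad\text{and}\quad L'=A\sqcup B^\dagger.$$
\end{theorem}

\begin{proof}
If such $A$ and $B$ exist, then the two biquandles have the same presentation.

Suppose that $\BQ(L)\cong\BQ(L')$. Let $\widehat\bH$ and $\widehat\bH'$ be the exact systems that Proposition~\ref{completion} associates with $\bH(L)$ and $\bH(L')$. By Propositions~\ref{completion}(i) and~\ref{colourings}, there are bijections
$$\Hom(\widehat\bH,\bG)\cong\Hom(\BQ(L),X)\cong\Hom(\BQ(L'),X)\cong\Hom(\widehat\bH',\bG),$$
natural in the exact system $\bG$. By the Yoneda lemma, there is an isomorphism $(\varphi,f)\colon\widehat\bH\to\widehat\bH'$.

Let $(H_i,H_{i,+},H_{i,-},Q_i)$ be the system of the piece $L_i$ of $L$, for $1\le i\le k$. By Proposition~\ref{completion}(ii), for either sign we have
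\begin{equation}\label{decomposition}
\widehat H=H_1*\dots*H_k*F_\pm,\qquad\widehat H_\pm=H_{1,\pm}*\dots*H_{k,\pm}*F_\pm,
\end{equation}
and similarly for $L'$. Call a piece trivial if it is the unknot on a sphere; its group is infinite cyclic. If $L_i$ is non-trivial, then $H_i$ is the group of an irreducible manifold with incompressible boundary, by Lemma~\ref{minimal} and (T3). (In genus zero we take the exterior in $S^3$.) Hence $H_i$ is freely indecomposable and contains $\mathbb Z^2$. In all cases the meridians are non-trivial.

By the Kurosh subgroup theorem, $\varphi$ maps the group of a non-trivial piece of $L$ into a conjugate of the group of a non-trivial piece of $L'$. The same holds for $\varphi^{-1}$. Distinct conjugates of factors intersect trivially, so these inclusions are equalities, and they match the non-trivial pieces bijectively. We number the pieces accordingly.

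Fix a non-trivial piece $L_i$ and choose $g\in\widehat H'$ such that $\psi(h)=g\varphi(h)g^{-1}$ defines an isomorphism $\psi\colon H_i\to H'_i$. By (\ref{decomposition}) and Lemma~\ref{freeproduct}(i),
$$\psi(H_{i,\pm})=\psi(H_i\cap\widehat H_\pm)=H'_i\cap g\widehat H'_\pm g^{-1}.$$
If $H_{i,\pm}\neq1$, then this group is conjugate to $H'_{i,\pm}$ in $H'_i$, by the same lemma. If $H_{i,\pm}=1$, then this argument applied to $\varphi^{-1}$ shows that $H'_{i,\pm}=1$.

The set $\widehat Q$ is the disjoint union of the sets $\widehat H\times_{H_l}Q_l$. For $q\in Q_l$ we have $1\neq\partial(q)\in H_l$. Thus $\partial[w,q]=w\partial(q)w^{-1}$ lies in $H_i$ only if $l=i$ and $w\in H_i$. Therefore
$$Q_i=\{x\in\widehat Q\mid\partial(x)\in H_i\},$$
and similarly for $Q'_i$. It follows that $x\mapsto g\cdot f(x)$ is a $\psi$-equivariant bijection $Q_i\to Q'_i$, compatible with $\partial$. By Proposition~\ref{piece}, $L'_i=L_i$ or $L'_i=L_i^\dagger$.

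The number of components of $L$ is the number of $\widehat H$-orbits in $\widehat Q$, so it equals the number of components of $L'$. Hence $L$ and $L'$ also have equally many trivial pieces. We take for $B$ the split union of the non-trivial pieces with $L'_i\neq L_i$, and for $A$ the split union of the other pieces.
\end{proof}

This answers Question~\ref{q1}.

\begin{corollary}\label{knots}
Let $L$ be a non-split virtual link, for example a virtual knot, and let $L'$ be any virtual link. Then $\BQ(L)\cong\BQ(L')$ if and only if $L'=L$ or $L'=L^\dagger$. In particular, a virtual knot whose fundamental biquandle is free on one generator is the unknot.
\end{corollary}

\begin{example}{\rm
As for classical links, the assumption that $L$ is non-split is needed. Let $K$ be the right-handed trefoil, so that $K^\dagger$ is the left-handed trefoil. The links $L=K\sqcup K$ and $L'=K\sqcup K^\dagger$ have isomorphic fundamental biquandles. The knot types of the components show that $L'$ is neither $L$ nor $L^\dagger$.}
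\end{example}

\section{Virtual braids and finite solutions}\label{sec:braids}

Let $(X,r)$ be a birack. The virtual braid group $\VB_n$ acts on $X^n$. Its $i$-th classical generator acts as $r$ on the coordinates $i$ and $i+1$, and its $i$-th virtual generator interchanges these coordinates. The second question of \cite{FKM} is the following.

\begin{question}\label{q2}
Is this action faithful for some birack $X$?
\end{question}

In this section diagrams consist of $n$ numbered oriented intervals, called strands, instead of circles. Colourings are defined as before. For a biquandle $X$, consider the pairs in $X^n\times X^n$ formed by the initial and the final colours of a colouring. The set of these pairs is invariant under the Reidemeister moves, because each move induces a bijection of colourings that preserves the colours away from the move \cite{FJK}. For a diagram of a pure virtual braid, this set is the graph of its action on $X^n$.

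A diagram is \emph{over-then-under} if on each strand all over points precede all under points. It is \emph{reduced} if no first or second Reidemeister move removes crossings from it. Explicitly,
\begin{itemize}
\item[(R1)] the two points of a crossing are never consecutive on a strand;
\item[(R2)] no two crossings of opposite signs have both consecutive over points and consecutive under points.
\end{itemize}
We need the following result of Chterental \cite{C}, in the form given to it by Bar-Natan, Dancso and van der Veen \cite{BDV}.

\begin{theorem}\cite{C,BDV}\label{OU}
There is an injective map that assigns to each pure virtual braid $\beta$ a reduced over-then-under diagram, related to a diagram of $\beta$ by Reidemeister moves. It assigns to the trivial braid the diagram without crossings.
\end{theorem}

We colour such diagrams by the biquandles $X_R$ of Example~\ref{sym}. The completion of partial permutations in the next proof is the familiar device from the proof of M.~Hall's theorem on subgroups of free groups \cite{Ha}.

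\begin{proposition}\label{finite}
Let $D$ be a reduced over-then-under diagram with at least one crossing. Then there exist a finite group $R$ and a colouring of $D$ by $X_R$ in which some strand has different initial and final colours.
\end{proposition}

\begin{proof}
Each strand has a unique \emph{middle} semi-arc, which comes after all its over points and before all its under points. Call a semi-arc \emph{early} if it is the middle one or precedes it, and \emph{late} if it is the middle one or follows it. At each crossing $a,d$ are early and $b,c$ are late. Let $F$ be the free group on the set of all late semi-arcs.

Fix a strand. List its early semi-arcs backwards as $e_0,e_1,\dots,e_k$, so that $e_0$ is the middle one and $e_k$ is the initial one. Let $z$ be its final semi-arc. At the crossing between $e_j$ and $e_{j-1}$, let $p_j$ be the incoming and $q_j$ the outgoing semi-arc of the under-strand. The quadruple $(a,b,c,d)$ of this crossing is $(e_j,p_j,q_j,e_{j-1})$ if it is positive, and $(e_{j-1},q_j,p_j,e_j)$ if it is negative. Define elements of $F$ by
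$$(\alpha_j,\delta_j)=\begin{cases}(q_j,\ p_j)&\text{if the crossing is positive},\\(p_j^{-1},\ q_j^{-1})&\text{if the crossing is negative},\end{cases}$$
and put $u_j=\alpha_j\cdots\alpha_1$ and $v_j=\delta_j\cdots\delta_1$, with $u_0=v_0=1$.

Suppose that $\alpha_{j+1}\alpha_j=1$ or $\delta_{j+1}\delta_j=1$. Then the two crossings have opposite signs, and a semi-arc joins their under points. This is excluded by (R2). So the words $u_k$ and $v_k$ are reduced. In particular $u_0,\dots,u_k$ are distinct, and so are $v_0,\dots,v_k$. If $k\ge1$, then $q_1\neq e_0$ because $e_0$ starts at an over point, and $p_1\neq e_0$ by (R1). Hence $u_ke_0v_k^{-1}$ is a reduced word of length $2k+1$, and thus
\begin{equation}\label{different}
u_ke_0v_k^{-1}\neq z\qquad\text{if }k\ge1.
\end{equation}

As $F$ is residually finite, it has a finite quotient $R$ in which these finitely many inequalities remain true, for all strands at once. We keep the same notation for the images in $R$. Let $G=\Sym(R)$, $G_+=R$ and $G_-$ be as in Example~\ref{sym}. We shall define $e_\pm\in G_\pm$, for every semi-arc $e$, such that (\ref{crossing}) holds at every crossing.

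For a late semi-arc $e$, let $e_+$ be its image in $R$. For each strand choose a permutation $\xi$ of $R$ with
$$\xi(v_j^{-1})=u_j^{-1},\qquad 0\le j\le k.$$
This is possible because the $u_j$ are distinct and the $v_j$ are distinct. For the early semi-arcs of the strand, form in $G$ the products
$$(e_j)_+=u_je_0v_j^{-1},\qquad(e_j)_-=u_j\xi v_j^{-1}.$$
The two definitions of $(e_0)_+$ agree. Clearly $(e_j)_+\in G_+$, and $(e_j)_-\in G_-$ by the choice of $\xi$. Moreover,
$$(e_j)_\pm=\alpha_j(e_{j-1})_\pm\delta_j^{-1}.$$
For either sign of the crossing, this says that $a_\pm b_+=c_+d_\pm$. So the first and the third relation in (\ref{crossing}) hold everywhere.

It remains to define $e_-$ for the semi-arcs that follow a middle one. We proceed forwards along each strand. At an under point, $a_-$ and $d_-$ are known, as is the label of the incoming one of $b$ and $c$. The relation $a_-b_-=c_-d_-$ then defines the label of the outgoing one, as an element of $G_-$. Every crossing is used exactly once, and so the second relation in (\ref{crossing}) also holds everywhere.

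By Remark~\ref{converse} and (\ref{r}), the map $\chi(e)=e_+e_-^{-1}$ is a colouring by $X_R$. Some strand has $k\ge1$. For this strand $\chi(e_k)_+\neq\chi(z)_+$ by (\ref{different}), and thus $\chi(e_k)\neq\chi(z)$.
\end{proof}

\begin{theorem}\label{braids}
Let $n\ge1$ and $1\neq\beta\in\VB_n$. Then there is a finite biquandle $X$ such that $\beta$ acts non-trivially on $X^n$.
\end{theorem}

\begin{proof}
If $\beta$ is not pure, take a set $X$ with $n$ elements and $r(x,y)=(y,x)$. If $\beta$ is pure, then the diagram assigned to it by Theorem~\ref{OU} has a crossing. By Proposition~\ref{finite}, for some finite group $R$ the graph of $\beta$ on $X_R^n$ is not the diagonal.
\end{proof}

The second part of the next result answers Question~\ref{q2}.

\begin{corollary}
Let $n\ge1$.
\begin{itemize}
\item[(i)] The group $\VB_n$ is residually finite.
\item[(ii)] If $X$ is a free biquandle of rank at least $n$, then $\VB_n$ acts faithfully on $X^n$.
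\item[(iii)] Pure virtual braids that are equivalent as virtual string links are equal.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) is immediate from Theorem~\ref{braids}. The actions commute with homomorphisms of biquandles. So a braid that fixes a tuple of $n$ distinct free generators acts trivially for every biquandle, and (ii) follows. Braids as in (iii) have diagrams related by Reidemeister moves. Hence they act in the same way for every biquandle, and thus they are equal.
\end{proof}

The biquandles in the proof of Theorem~\ref{main} are infinite, whereas Proposition~\ref{finite} produces finite ones by working in a free group. We do not know whether finite biquandles also suffice for knots.

\begin{question}
Let $K$ be a virtual knot that has exactly $|X|$ colourings by every finite biquandle $X$. Must $K$ be the unknot?
\end{question}

\begin{thebibliography}{99}

\bibitem{BDV} D. Bar-Natan, Z. Dancso and R. van der Veen, Over then under tangles, J. Knot Theory Ramifications 32 (2023).

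\bibitem{BF} A. Bartholomew and R. Fenn, Quaternionic invariants of virtual knots and links, J. Knot Theory Ramifications 17 (2008), 231--251.

\bibitem{BGPR} C. Blanchet, N. Geer, B. Patureau-Mirand and N. Reshetikhin, Holonomy braidings, biquandles and quantum invariants of links with $SL_2(\mathbb C)$ flat connections, Selecta Math. (N.S.) 26 (2020).

\bibitem{CF} J. W. Cannon and C. D. Feustel, Essential embeddings of annuli and M\"obius bands in $3$-manifolds, Trans. Amer. Math. Soc. 215 (1976), 219--239.

\bibitem{CKS} J. S. Carter, S. Kamada and M. Saito, Stable equivalence of knots on surfaces and virtual knot cobordisms, J. Knot Theory Ramifications 11 (2002), 311--322.

\bibitem{CJV} F. Ced\'o, E. Jespers and C. Verwimp, Structure monoids of set-theoretic solutions of the Yang--Baxter equation, Publ. Mat. 65 (2021), 499--528.

\bibitem{C} O. Chterental, Virtual braids and virtual curve diagrams, J. Knot Theory Ramifications 24 (2015).

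\bibitem{ESS} P. Etingof, T. Schedler and A. Soloviev, Set-theoretical solutions to the quantum Yang--Baxter equation, Duke Math. J. 100 (1999), 169--209.

\bibitem{FIKM} R. Fenn, D. P. Ilyutko, L. H. Kauffman and V. O. Manturov, Unsolved problems in virtual knot theory and combinatorial knot theory, Banach Center Publ. 103 (2014), 9--61.

\bibitem{FJK} R. Fenn, M. Jordan-Santana and L. H. Kauffman, Biquandles and virtual links, Topology Appl. 145 (2004), 157--175.

\bibitem{FKM} R. Fenn, L. H. Kauffman and V. O. Manturov, Virtual knot theory---unsolved problems, Fund. Math. 188 (2005), 293--323.

\bibitem{FR} R. Fenn and C. Rourke, Racks and links in codimension two, J. Knot Theory Ramifications 1 (1992), 343--406.

\bibitem{GPV} M. Goussarov, M. Polyak and O. Viro, Finite-type invariants of classical and virtual knots, Topology 39 (2000), 1045--1068.

\bibitem{Ha} M. Hall, Jr., Coset representations in free groups, Trans. Amer. Math. Soc. 67 (1949), 421--432.

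\bibitem{He} J. Hempel, $3$-Manifolds, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem{HK} D. Hrencecin and L. H. Kauffman, Biquandles for virtual knots, J. Knot Theory Ramifications 16 (2007), 1361--1382.

\bibitem{IT} K. Ishikawa and K. Tanaka, Quandle colorings vs.\ biquandle colorings, Topology Appl. 345 (2024).

\bibitem{J} D. Joyce, A classifying invariant of knots, the knot quandle, J. Pure Appl. Algebra 23 (1982), 37--65.

\bibitem{KR} R. Kashaev and N. Reshetikhin, Invariants of tangles with flat connections in their complements, Proc. Sympos. Pure Math. 73 (2005), 151--172.

\bibitem{K} L. H. Kauffman, Virtual knot theory, European J. Combin. 20 (1999), 663--690.

\bibitem{Ku} G. Kuperberg, What is a virtual link?, Algebr. Geom. Topol. 3 (2003), 587--591.

\bibitem{LYZ} J.-H. Lu, M. Yan and Y.-C. Zhu, On the set-theoretical Yang--Baxter equation, Duke Math. J. 104 (2000), 1--18.

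\bibitem{LS} R. C. Lyndon and P. E. Schupp, Combinatorial Group Theory, Springer, 1977.

\bibitem{M} S. V. Matveev, Distributive groupoids in knot theory, Mat. Sb. 119 (1982), 78--88.

\bibitem{SV} A. Smoktunowicz and L. Vendramin, On skew braces (with an appendix by N. Byott and L. Vendramin), J. Comb. Algebra 2 (2018), 47--86.

\bibitem{S} A. Soloviev, Non-unitary set-theoretical solutions to the quantum Yang--Baxter equation, Math. Res. Lett. 7 (2000), 577--596.

\bibitem{W1} F. Waldhausen, Eine Verallgemeinerung des Schleifensatzes, Topology 6 (1967), 501--504.

\bibitem{W2} F. Waldhausen, On irreducible $3$-manifolds which are sufficiently large, Ann. of Math. 87 (1968), 56--88.

\bibitem{WX} A. Weinstein and P. Xu, Classical solutions of the quantum Yang--Baxter equation, Comm. Math. Phys. 148 (1992), 309--343.

\end{thebibliography}

\end{document}
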